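# A direct proof of the theorems on operator scaling with specified marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franks characterized the completely positive maps that can be approximately scaled to given marginals, and gave an algorithm that finds the scalings. We give short elementary proofs of both of his characterization theorems and of his algorithmic theorem. The hard implication reduces to one inequality: the subspace condition says that one finite random variable stochastically dominates another. Applied to singular vectors, the inequality shows that the capacity is positive. Applied to short lattice vectors, it gives the lower bound that the algorithm needs. Genericity follows from polynomial interpolation. We use neither Gurvits's theorem nor invariant theory, algebraic geometry or geodesic convexity.

## 1. Statements and background

### 1.1 Notation

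Let $A=(A_1,\dots,A_r)$ be a tuple of complex $m\times n$ matrices, and let $T(X)=\sum_\nu A_\nu XA_\nu^*$. Its *scaling* by invertible matrices $g,h$ is the tuple $g^*Ah=(g^*A_\nu h)_\nu$. We write $|v|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm, and $\|A\|^2=\sum_\nu\|A_\nu\|^2$. The orthogonal projection onto a subspace $L$ is $\pi_L$. The group of invertible upper triangular $n\times n$ matrices is $\mathbb B_n$.

Fix real numbers $p_1\ge\dots\ge p_n\ge0$ and $q_1\ge\dots\ge q_m\ge0$ with $\sum p_j=\sum q_i=1$. Put $P=\operatorname{diag}(p)$ and $Q=\operatorname{diag}(q)$. A tuple $B$ is *$\varepsilon$-balanced* if
$$\Big\|\sum_\nu B_\nu B_\nu^*-Q\Big\|\le\varepsilon\quad\text{and}\quad\Big\|\sum_\nu B_\nu^*B_\nu-P\Big\|\le\varepsilon .$$

Let $\Delta p_k=p_k-p_{k+1}$ with $p_{n+1}=0$, and define $\Delta q_l$ likewise. Then
$$\sum_k\Delta p_k\sum_{j\le k}x_j=\sum_jp_jx_j,\qquad\text{and in particular}\quad\sum_kk\,\Delta p_k=1.\tag{1}$$
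Let $E_l\subseteq\mathbb C^m$ and $F_k\subseteq\mathbb C^n$ be the spans of the first $l$ and the first $k$ coordinate vectors. For subspaces $L\subseteq\mathbb C^m$ and $R\subseteq\mathbb C^n$, put
$$q(L)=\sum_l\Delta q_l\dim(L\cap E_l),\qquad p(R)=\sum_k\Delta p_k\dim(R\cap F_k).$$
The pair $(L,R)$ is *independent* for $A$ if $u^*A_\nu v=0$ for all $u\in L$, $v\in R$ and all $\nu$. The tuple $A$ is *$(P,Q)$-rank-nondecreasing*, abbreviated **RND**, if
$$q(L)+p(R)\le1\quad\text{for every independent pair }(L,R).$$

For $Z\succeq0$ let $\det(Q,Z)=\prod_l(\det Z_{[l]})^{\Delta q_l}$, where $Z_{[l]}$ is the leading $l\times l$ block and $0^0=1$. Define $\det(P,\cdot)$ likewise. The *capacity* is
$$\operatorname{cap}(A)=\inf_{h\in\mathbb B_n}\frac{\det(Q,T(hPh^*))}{\det(P,h^*h)} .$$

A property holds for *generic* $(g,h)$ if it holds for all invertible pairs outside the zero set of some nonzero polynomial in the entries of $g^*$ and $h$.

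### 1.2 The theorems

These are the three main theorems of Franks [F].

**Theorem 1 (triangular scalings).** *The following are equivalent.*

- (a) *$A$ is RND.*
- (b) *$\operatorname{cap}(A)>0$.*
- (c) *For every $\varepsilon>0$ there is $(g,h)\in\mathbb B_m\times\mathbb B_n$ such that $g^*Ah$ is $\varepsilon$-balanced.*

**Theorem 2 (general scalings).** *The following are equivalent.*

- (a) *$g^*Ah$ is RND for generic $(g,h)$.*
- (b) *$\operatorname{cap}(g^*Ah)>0$ for generic $(g,h)$.*
- (c) *For every $\varepsilon>0$ there is $(g,h)\in\mathrm{GL}_m\times\mathrm{GL}_n$ such that $g^*Ah$ is $\varepsilon$-balanced.*

**Theorem 3 (algorithm).** *Let $A$ have Gaussian rational entries and let $p,q$ be rational, with total bit length $b$. There is a randomized algorithm that runs in time $\operatorname{poly}(b,1/\varepsilon)$ and outputs either ERROR or invertible $g,h$ such that $g^*Ah$ is $\varepsilon$-balanced. If the conditions of Theorem 2 hold, it outputs ERROR with probability at most $1/3$.*

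The normalization $\operatorname{Tr}P=\operatorname{Tr}Q=1$ loses nothing. Equality of the traces is necessary for (c). It is necessary for (b), as one sees by multiplying $h$ by scalars, and it must be read as part of (a). Multiplying our $p,q$ by $\tau>0$ scales both sides of the RND inequality, whose right side is $\operatorname{Tr}P$ in general. It turns the capacity into $(\tau\operatorname{cap}(A))^\tau$ and does not affect (c). If $P=Q=0$, all the conditions hold trivially.

### 1.3 Previous proofs

Gurvits [G] proved Theorem 1 for $m=n$ and uniform marginals.

Franks [F] proves Theorem 1 by reducing integral marginals to Gurvits's theorem for a larger operator. He reaches real marginals through log-concavity of the capacity, and treats singular marginals by a further reduction. His proof of Theorem 2 uses the Derksen–Makam degree bound [DM] for rational marginals and Chevalley's theorem in general. His proof of Theorem 3 uses [DM] and the invariant-theoretic capacity bound of Garg, Gurvits, Oliveira and Wigderson [GGOW]. His running time also depends polynomially on $1/p_n$ and $1/q_m$.

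Bürgisser, Franks, Garg, Oliveira, Walter and Wigderson [B18] obtained the running time stated above, for tensors of any order, using highest weight vectors. They developed gradient methods for general reductive groups in [B19].

Hirai [H] gave a second derivation of the triangular characterization. It rests on a theory of recession functions and Busemann functions on Hadamard spaces, which extends work of Kapovich, Leeb and Millson.

### 1.4 What is new

The contribution is the proofs. To my knowledge, the following three arguments are new.

1. **Lemma 4** compares two expectations. It gives (a)$\Rightarrow$(b) of Theorem 1 for all real marginals at once, singular or not. Gurvits's theorem follows as a special case.
2. **Lemma 8** proves genericity, with a degree bound, by counting dimensions of spaces of polynomials. It replaces both Chevalley's theorem and [DM].
3. **Proposition 10** obtains the quantitative capacity bound by applying Lemma 4 to lattice vectors. It replaces the use of invariants or highest weight vectors.

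The paper uses only textbook linear algebra and analysis, together with the Schwartz–Zippel lemma in the last proof.

Several ideas are borrowed. Diagonalizing and then using compactness of the set of orthonormal bases appears in [G] and [BCCT], and is developed in [BGT]. Thresholding is the usual way to find a violation of Hall's condition; see [FSG, §3.1]. Combining filtrations with successive minima is familiar from Diophantine approximation [FW]. Lemma 5 is a rational, triangular version of a gradient step, as in [B19]. Lemma 6 is Franks's argument for the easy direction, and Lemma 9 is Minkowski's classical argument.

## 2. Proof of Theorem 1

For $g\in\mathbb B_m$ and $h\in\mathbb B_n$ define the multiplicative functions
$$\chi_q(g)=\prod_i|g_{ii}|^{2q_i},\qquad\chi_p(h)=\prod_j|h_{jj}|^{2p_j}.$$
We work with a symmetric form of the capacity,
$$\kappa(A)=\inf_{g\in\mathbb B_m,\ h\in\mathbb B_n}\frac{\|g^*Ah\|^2}{\chi_q(g)\,\chi_p(h)}.\tag{2}$$
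We prove (a) $\Rightarrow\kappa>0\Rightarrow$ (c) $\Rightarrow$ (a). We then check that $\operatorname{cap}$ is a positive multiple of $\kappa$.

### 2.1 RND implies $\kappa>0$

A *frame* consists of a basis $u_{l,1},\dots,u_{l,l}$ of each $E_l$ and a basis $v_{k,1},\dots,v_{k,k}$ of each $F_k$. The bases of different subspaces need not be related to one another.

Give the index $\alpha=(l,i)$ probability $\Delta q_l$, and give the index $\beta=(k,j)$ probability $\Delta p_k$. By (1), these are two probability distributions. Let $\mathcal I$ be a set of indices $\alpha$ and $\mathcal J$ a set of indices $\beta$. Call $(\mathcal I,\mathcal J)$ *heavy* if $\Pr(\mathcal I)+\Pr(\mathcal J)>1$. For a frame, define
$$\delta=\min_{(\mathcal I,\mathcal J)\text{ heavy}}\ \ \max_{\alpha\in\mathcal I,\ \beta\in\mathcal J,\ \nu}|u_\alpha^*A_\nu v_\beta| .$$

**Lemma 4.** *Let $A$ be RND. Then every frame has $\delta>0$, and for all invertible $g,h$,*
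$$\log\delta\ \le\ \log\|g^*Ah\|+\mathbb E_\alpha\log|g^{-1}u_\alpha|+\mathbb E_\beta\log|h^{-1}v_\beta|.\tag{3}$$

*Proof.* Let $(\mathcal I,\mathcal J)$ be heavy. Put $L=\operatorname{span}\{u_\alpha:\alpha\in\mathcal I\}$ and $R=\operatorname{span}\{v_\beta:\beta\in\mathcal J\}$. Since $\dim(R\cap F_k)\ge\#\{j:(k,j)\in\mathcal J\}$, we have $p(R)\ge\Pr(\mathcal J)$. Likewise $q(L)\ge\Pr(\mathcal I)$. So $(L,R)$ is not independent. This proves $\delta>0$, and in particular $A\ne0$.

Now put
$$x_\alpha=\log|g^{-1}u_\alpha|,\qquad y_\beta=\log\frac{\delta}{\|g^*Ah\|\,|h^{-1}v_\beta|}.$$
If $x_\alpha<y_\beta$, then for every $\nu$,
$$|u_\alpha^*A_\nu v_\beta|\le|g^{-1}u_\alpha|\,\|g^*Ah\|\,|h^{-1}v_\beta|<\delta .$$
Hence for every real $t$, the pair $(\{\alpha:x_\alpha\le t\},\{\beta:y_\beta>t\})$ is not heavy. That is, $\Pr(y>t)\le\Pr(x>t)$ for all $t$. Therefore $\mathbb Ey\le\mathbb Ex$, which is (3). ∎

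The frames whose bases are all orthonormal form a compact set. On this set $\delta$ is continuous and positive, so it has a minimum $\delta_0>0$.

Let $g\in\mathbb B_m$ and $h\in\mathbb B_n$. The map $h^{-1}$ sends $F_k$ to itself, with determinant $\prod_{j\le k}h_{jj}^{-1}$. Take $v_{k,1},\dots,v_{k,k}$ to be orthonormal right singular vectors of this restriction. Then
$$\prod_{j\le k}|h^{-1}v_{k,j}|=\prod_{j\le k}|h_{jj}|^{-1}.$$
By (1), $\mathbb E\log|h^{-1}v_\beta|=-\frac12\log\chi_p(h)$. Choose the $u_\alpha$ from $g$ in the same way. Then (3) gives
$$\|g^*Ah\|^2\ge\delta_0^2\,\chi_q(g)\,\chi_p(h).$$
Thus $\kappa(A)\ge\delta_0^2>0$.

### 2.2 $\kappa>0$ implies scalability

For a Hermitian matrix $H$, let $H^+$ be its upper triangular part, including the diagonal. Note that $\|H^+\|^2\ge\frac12\|H\|^2$.

**Lemma 5.** *Let $B\neq0$ and $0<\varepsilon\le1$. Put $\rho=\sum_\nu B_\nu B_\nu^*/\|B\|^2$ and $H=\rho-Q$, and suppose $\|H\|>\varepsilon$. Let $U$ be upper triangular with real diagonal and $\|U+\frac13H^+\|\le\varepsilon/6$. Then $I+U\in\mathbb B_m$ and*
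$$\frac{\|(I+U)^*B\|^2}{\chi_q(I+U)}\le e^{-\varepsilon^2/12}\,\|B\|^2 .$$

For Theorem 1 one can take $U=-\frac13H^+$. The tolerance allows rounding in Theorem 3.

*Proof.* Since $\operatorname{Tr}\rho=1$ and $0\preceq\rho\preceq I$,
$$\log\frac{\|(I+U)^*B\|^2}{\|B\|^2}=\log\operatorname{Tr}\big((I+U)^*\rho(I+U)\big)\le2\operatorname{Re}\operatorname{Tr}(\rho U)+\|U\|^2 .$$
We have $|H_{ii}|\le1$, so $|U_{ii}|\le\frac12$ and $I+U$ is invertible. The inequality $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$ gives
$$\log\chi_q(I+U)\ge2\operatorname{Tr}(QU)-2\|U\|^2 .$$
The first logarithm minus the second is therefore at most
$$2\operatorname{Re}\operatorname{Tr}(HU)+3\|U\|^2=3\big\|U+\tfrac13H^+\big\|^2-\tfrac13\|H^+\|^2\le\frac{\varepsilon^2}{12}-\frac{\varepsilon^2}{6}.\qquad∎$$

**The iteration.** Start with $g=I$ and $h=I$, and write $B=g^*Ah$. Stop if $B/\|B\|$ is $\varepsilon$-balanced. If its first marginal is more than $\varepsilon$ from $Q$, replace $g$ by $g(I+U)$ with $U$ as in Lemma 5. Otherwise apply the lemma to $(B_\nu^*)_\nu$ and $P$, and replace $h$ by $h(I+U)$. Repeat.

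Each step multiplies the ratio in (2) by at most $e^{-\varepsilon^2/12}$. So if $\kappa(A)>0$, the iteration stops after at most
$$12\,\varepsilon^{-2}\log\big(\|A\|^2/\kappa(A)\big)\tag{4}$$
steps. Dividing the final $g$ by $\|B\|$ gives (c).

### 2.3 Scalability implies RND

The quantity $q(L)+p(R)$ takes finitely many values as $L,R$ range over all subspaces. Fix $\gamma\in(0,1]$ such that every value greater than $1$ is at least $1+\gamma$. If $p$ and $q$ are rational with common denominator $d$, we can take $\gamma=1/d$.

**Lemma 6.** *If $B$ is $\varepsilon$-balanced and $(\sqrt m+\sqrt n)\,\varepsilon<\gamma$, then $B$ is RND.*

*Proof.* Let $(L,R)$ be independent for $B$. Then $\pi_LB_\nu=\pi_LB_\nu(I-\pi_R)$, so
$$\operatorname{Tr}(\pi_LQ)-\sqrt m\,\varepsilon\le\|\pi_LB\|^2\le\|B(I-\pi_R)\|^2\le1-\operatorname{Tr}(\pi_RP)+\sqrt n\,\varepsilon .$$
Also $\operatorname{Tr}(\pi_LQ)=\sum_l\Delta q_l\operatorname{Tr}(\pi_L\pi_{E_l})\ge q(L)$, and likewise $\operatorname{Tr}(\pi_RP)\ge p(R)$. Hence $q(L)+p(R)<1+\gamma$, and so $q(L)+p(R)\le1$. ∎

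A pair $(L,R)$ is independent for $A$ exactly when $(g^{-1}L,h^{-1}R)$ is independent for $g^*Ah$. Upper triangular $g,h$ preserve every $E_l$ and $F_k$, so $q(g^{-1}L)=q(L)$ and $p(h^{-1}R)=p(R)$. Thus RND is invariant under triangular scaling, and Lemma 6 gives (c)$\Rightarrow$(a).

### 2.4 The two capacities are proportional

**Lemma 7.** *$\operatorname{cap}(A)=\det(P,P)\det(Q,Q)\,\kappa(A)$. The constant equals $\prod_jp_j^{p_j}\prod_iq_i^{q_i}$, which is positive.*

*Proof.* The function $\det(Q,\cdot)$ is continuous and monotone on positive semidefinite matrices. For $g\in\mathbb B_m$ we have $(g^*Zg)_{[l]}=g_{[l]}^*Z_{[l]}g_{[l]}$, so $\det(Q,g^*Zg)=\chi_q(g)\det(Q,Z)$. The same facts hold for $P$. We claim that for $Z\succeq0$,
$$\inf_{g\in\mathbb B_m}\frac{\operatorname{Tr}(g^*Zg)}{\chi_q(g)}=\frac{\det(Q,Z)}{\det(Q,Q)}.\tag{5}$$

For "$\ge$", put $Y=g^*Zg$. Hadamard's inequality and the weighted AM–GM inequality give
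$$\det(Q,Y)\le\prod_iY_{ii}^{q_i}\le\det(Q,Q)\operatorname{Tr}Y.$$
For "$\le$", let $t>0$. By Cholesky factorization there is $g\in\mathbb B_m$ with $g^*(Z+tI)g=Q+tI$. For this $g$, the ratio on the left of (5) is at most $(1+mt)\det(Q,Z+tI)/\det(Q,Q+tI)$. Let $t\to0$.

Now apply (5) with $Z=T(hh^*)$ in (2), and then substitute $h(P+tI)^{1/2}$ for $h$. For every $t>0$ this gives
$$\det(P,P+tI)\det(Q,Q)\,\kappa(A)=\inf_{h\in\mathbb B_n}\frac{\det\big(Q,T(h(P+tI)h^*)\big)}{\det(P,h^*h)}.$$
Take the infimum over $t>0$ on both sides, and exchange the two infima on the right. Monotonicity and continuity give the lemma. ∎

This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

The next lemma shows that one RND member of a polynomial family forces the generic member to be RND. The idea is that violating subspaces at sufficiently many points can be interpolated to give violating subspaces at any other point.

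**Lemma 8.** *Let $A(z)$ be a tuple whose entries are polynomials of degree at most $2$ in $z\in\mathbb C^N$, where $N\ge1$. Call $z$ bad if $A(z)$ is not RND. If some point is not bad, then a nonzero polynomial of degree at most $D=\lceil2N/\gamma\rceil$ vanishes at all bad points.*

*Proof.* Write $\pi_l=\pi_{E_l}$. For a subspace $W\subseteq\mathbb C^m$ put $\bar q(W)=\sum_l\Delta q_l\dim\pi_lW$. The orthogonal complement of $\pi_lW$ in $E_l$ is $W^\perp\cap E_l$, so $\bar q(W)=1-q(W^\perp)$. Thus a tuple $B$ is RND exactly when
$$p(R)\le\bar q(W)\quad\text{whenever }B_\nu R\subseteq W\text{ for all }\nu .$$

Translate $z$ so that $A(0)$ is RND. Let $V_e$ be the space of polynomials of degree at most $e$, and put $s=\dim V_D$ and $s'=\dim V_{D-2}$.

Suppose the conclusion fails. Then the evaluations at bad points span the dual of $V_D$. So there are bad points $z_1,\dots,z_s$ such that a polynomial in $V_D$ is determined by its values at them. Choose subspaces $R_i,W_i$ with
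$$A_\nu(z_i)R_i\subseteq W_i\ \text{ for all }\nu,\qquad p(R_i)\ge\bar q(W_i)+\gamma .$$
Define two spaces of vector-valued polynomials:
$$\mathcal R=\{v\in V_{D-2}\otimes\mathbb C^n:\ v(z_i)\in R_i\text{ for all }i\},$$
$$\mathcal W=\{w\in V_{D}\otimes\mathbb C^m:\ w(z_i)\in W_i\text{ for all }i\}.$$
Multiplication by $A_\nu(z)$ maps $\mathcal R$ into $\mathcal W$.

List the monomials $\mu_1,\dots,\mu_s$ of $V_D$ in order of nondecreasing degree. Given a space $\mathcal U$ of vector-valued polynomials of degree at most $D$, consider its members whose coefficients at $\mu_1,\dots,\mu_{t-1}$ vanish. Let $\mathcal U^{(t)}$ be the space of their coefficients at $\mu_t$. By rank–nullity,
$$\sum_t\dim\mathcal U^{(t)}=\dim\mathcal U.$$

If the first $t-1$ coefficients of $v$ vanish, then $(A_\nu(z)-A_\nu(0))v(z)$ contains only monomials of degree greater than $\deg\mu_t$. Hence $A_\nu(0)\mathcal R^{(t)}\subseteq\mathcal W^{(t)}$. Since $A(0)$ is RND,
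$$\sum_tp(\mathcal R^{(t)})\le\sum_t\bar q(\mathcal W^{(t)}).\tag{6}$$

We estimate both sides. Let $\mathcal R_k$ consist of the $F_k$-valued members of $\mathcal R$. Then $\mathcal R_k^{(t)}\subseteq\mathcal R^{(t)}\cap F_k$. Counting the linear conditions that define $\mathcal R_k$ inside $V_{D-2}\otimes F_k$ gives
$$\sum_t\dim(\mathcal R^{(t)}\cap F_k)\ge\dim\mathcal R_k\ge ks'-\sum_i\big(k-\dim(R_i\cap F_k)\big).$$
On the other side, $\pi_l(\mathcal W^{(t)})\subseteq(\pi_l\mathcal W)^{(t)}$, and evaluation at the $z_i$ embeds $\pi_l\mathcal W$ in $\bigoplus_i\pi_lW_i$. So
$$\sum_t\dim\pi_l(\mathcal W^{(t)})\le\dim\pi_l\mathcal W\le\sum_i\dim\pi_lW_i .$$

Sum these estimates with weights $\Delta p_k$ and $\Delta q_l$ respectively. Together with (1) and (6) they give
$$s'-s+\sum_ip(R_i)\le\sum_i\bar q(W_i),$$
and hence $s\gamma\le s-s'$. But $\dim V_e=\binom{e+N}{N}$, so
$$\frac{s'}s=\Big(1-\frac N{D+N}\Big)\Big(1-\frac N{D+N-1}\Big)>1-\frac{2N}D\ge1-\gamma .$$
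This is a contradiction. ∎

*Proof of Theorem 2.* Conditions (a) and (b) are equivalent by Theorem 1.

If (a) holds, then some scaling $g^*Ah$ is RND. Applying Theorem 1 to that scaling gives (c).

If (c) holds, then some scaling is RND by Lemma 6. The entries of $g^*Ah$ are quadratic polynomials in $z=(g^*,h)\in\mathbb C^{m^2+n^2}$, so Lemma 8 gives (a). ∎

## 4. Proof of Theorem 3

### 4.1 An explicit bound on $\kappa$

For integer data we apply Lemma 4 to a frame of integer vectors. Integrality then takes the place of compactness.

**Lemma 9 (Minkowski).** *For every invertible $M\in\mathbb C^{k\times k}$ there is a basis $v_1,\dots,v_k$ of $\mathbb C^k$, contained in $\mathbb Z[\mathrm i]^k$, such that $\prod_j|Mv_j|^2\le(2k)^k|\det M|^2$.*

*Proof.* Successively choose $v_j\in\mathbb Z[\mathrm i]^k$ outside the complex span of $v_1,\dots,v_{j-1}$ so as to minimize $\lambda_j=|Mv_j|$. Then $\lambda_1\le\dots\le\lambda_k$. After multiplying $M$ on the left by a unitary matrix, we may assume that for each $j$ the vectors $Mv_1,\dots,Mv_j$ span the first $j$ coordinate directions. Put $M'=\operatorname{diag}(\lambda_1^{-1},\dots,\lambda_k^{-1})M$.

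Let $v\in\mathbb Z[\mathrm i]^k$ be nonzero, and let $j$ be the position of the last nonzero coordinate of $Mv$. Then $v$ lies outside the span of $v_1,\dots,v_{j-1}$, so $|M'v|\ge|Mv|/\lambda_j\ge1$.

Hence the open axis-parallel cubes of side $(2k)^{-1/2}$ centred at the points of the lattice $M'\mathbb Z[\mathrm i]^k\subset\mathbb R^{2k}$ are disjoint. The covolume of this lattice is $|\det M|^2/\prod_j\lambda_j^2$, and it is at least the volume $(2k)^{-k}$ of one cube. ∎

**Proposition 10.** *If $A$ has Gaussian integer entries and is RND, then $\kappa(A)\ge1/(4mn)$.*

*Proof.* Let $g\in\mathbb B_m$ and $h\in\mathbb B_n$. Build a frame by applying Lemma 9 to the restriction of $g^{-1}$ to each $E_l$ and of $h^{-1}$ to each $F_k$. By (1),
$$2\,\mathbb E\log|g^{-1}u_\alpha|\le\log(2m)-\log\chi_q(g),\qquad2\,\mathbb E\log|h^{-1}v_\beta|\le\log(2n)-\log\chi_p(h).$$
By Lemma 4, $\delta$ is positive. It is the modulus of a Gaussian integer, so $\delta\ge1$. Now (3) gives $4mn\,\|g^*Ah\|^2\ge\chi_q(g)\chi_p(h)$. ∎

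### 4.2 The algorithm

We use the Schwartz–Zippel lemma [S]: a nonzero polynomial of degree at most $e$ vanishes at a uniformly random point of $\{1,\dots,K\}^N$ with probability at most $e/K$.

By decreasing $\varepsilon$, we may assume that $1/\varepsilon$ is a positive integer and that a $2\varepsilon$-balanced output suffices. Let $d\le2^b$ be a common denominator of the entries of $A,p,q$. Put $D=2(m^2+n^2)d$, and let $K$ be the least power of two with $K\ge3(D+m+n)$.

1. Draw the entries of an $m\times m$ matrix $g_0$ and an $n\times n$ matrix $h_0$ independently and uniformly from $\{1,\dots,K\}$. Output ERROR if either is singular or if $A=0$. Otherwise put $A'=d\,g_0^*Ah_0$, which has Gaussian integer entries.
2. Run the iteration of §2.2 on $A'$ for at most $12\varepsilon^{-2}\lceil\log_2(4mn\|A'\|^2)\rceil$ steps. At each step, obtain $U$ by rounding the real and imaginary parts of the entries of $-\frac13H^+$ to the nearest multiple of $\eta=\varepsilon/(6(m+n))$. Output ERROR if the stopping condition is never met.
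3. Let $B=g^*A'h$ be the final tuple. By bisection, find a rational $c>0$ with $\big|c^2\|B\|^2-1\big|\le\varepsilon$. Output $(cd\,g_0g,\ h_0h)$.

**Correctness of the output.** The output pair scales $A$ to $cB$. The tuple $B/\|B\|$ is $\varepsilon$-balanced, and its two marginals have Frobenius norm at most $1$. Hence $cB$ is $2\varepsilon$-balanced.

**Probability of ERROR.** Suppose the conditions of Theorem 2 hold. Then $A\ne0$. Lemma 8, with $\gamma=1/d$, gives a nonzero polynomial of degree at most $D$ that vanishes whenever $g_0^*Ah_0$ is not RND. Multiply it by $\det g_0^*\det h_0$ and apply the Schwartz–Zippel lemma. With probability at least $2/3$, both matrices are invertible and $A'$ is RND.

In that case $\kappa(A')\ge1/(4mn)$ by Proposition 10. The rounded $U$ is upper triangular with real diagonal, and its rounding error is at most $(m+n)\eta=\varepsilon/6$. So Lemma 5 applies at every step. By (4), the iteration stops within the allotted number of steps.

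**Running time.** We have $m,n,r\le b$ and $\log\|A'\|=O(b)$, so there are $O(b/\varepsilon^2)$ steps. Each step, including the stopping test on squared norms, uses exact arithmetic over $\mathbb Q(\mathrm i)$.

Since $\|H\|\le2$, every update has $\|U\|\le1$. Also $1/\eta$ is an integer. After $t$ steps, the entries of $g$ and $h$ therefore lie in $\eta^t\,\mathbb Z[\mathrm i]$ and have modulus at most $2^t$. All numbers in the computation thus have $\operatorname{poly}(b,1/\varepsilon)$ bits. This proves Theorem 3. ∎
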